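\documentclass[11pt]{amsbook}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\AQ}{\mathrm{D}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Cech}{\check{\mathrm{C}}}
\newcommand{\pure}{\mathrm{pure}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
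\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\begin{document}

\title{Maurer--Cartan varieties and duality for perfect cotangent complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a homomorphism of noetherian $\QQ$-algebras, essentially of finite type and with perfect cotangent complex, has an invertible relative dualising complex. No hypothesis of finite flat dimension is made on the homomorphism. The degree of the dualising complex exceeds the rank of the cotangent complex by a locally constant, non-negative, even integer. This integer vanishes exactly where the cotangent complex has projective dimension at most two, so it is the complete obstruction to Quillen's finiteness conjecture. The proofs rest on a Thom isomorphism along the Maurer--Cartan variety of the relative homotopy Lie algebra.
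\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\chapter*{Introduction}

M.~Andr\'e and D.~Quillen \cite{Andre74, Quillen70} attached to every homomorphism $\varphi\colon R\to S$ of commutative rings a \emph{cotangent complex} $\LL_{S/R}$, whose dual governs the deformations of $\varphi$. Suppose that the rings are noetherian and that $\varphi$ is essentially of finite type. Grothendieck duality then provides a second complex, the \emph{relative dualising complex} $\varphi^!R$. When $\varphi$ is smooth, or locally a complete intersection, the first complex is perfect and it determines the second one:
\[
\varphi^!R\simeq \det\LL_{S/R}\,[\rk \LL_{S/R}]\ .
\]
Other homomorphisms have a perfect cotangent complex too, for instance $\QQ[u]/(u^2)\to\QQ$. Quillen's finiteness conjecture \cite[(5.6)]{Quillen70} predicts that a perfect cotangent complex always has projective dimension at most two. The homomorphisms with this last property are called \emph{quasi-complete intersections} \cite{AHS13}.\\

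The published results on this question in characteristic zero require an extra hypothesis. When $S$ has finite flat dimension over $R$, it was settled by L.~Avramov and S.~Halperin \cite{AH87}; see \cite{Avramov99} for all characteristics and \cite{BI23} for stronger rigidity statements. It is also settled when one of the two rings is locally a complete intersection \cite{Avramov99} and when $\varphi$ has a section \cite{AI03}. A recent preprint of T.~Sch\"urg \cite{Schurg26} treats positive characteristic, by means of homotopy operations which have no counterpart over $\QQ$. On the side of duality, A.~Garc\'ia Rodicio and J.~Majadas Soto proved that the dualising complex of a quasi-complete intersection is invertible, see \cite[Section~2]{AHS13}.

The present paper establishes duality for all perfect cotangent complexes in characteristic zero, without assuming the conjecture. It then shows that the conjecture is equivalent to the correctness of the shift in the formula above.

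\begin{main}
Let $\varphi\colon R\to S$ be a homomorphism of noetherian $\QQ$-algebras, essentially of finite type, such that $\LL_{S/R}$ has finite flat dimension over~$S$.
\begin{enumerate}
\item The relative dualising complex is invertible. Locally on $\Spec S$,
\[
\varphi^!R\simeq S\,[\rk\LL_{S/R}+\df(\varphi)]
\]
for a locally constant function $\df(\varphi)$, called the \emph{defect}.
\item The defect is even and non-negative.
\item The defect vanishes at a prime $\q$ if and only if $(\LL_{S/R})_\q$ has projective dimension at most two.
\end{enumerate}
\end{main}

The first point has consequences for every local homomorphism of noetherian $\QQ$-algebras whose Andr\'e--Quillen homology vanishes in large degrees. Its source and its target have the same Bass numbers up to a shift, so one of them is Gorenstein if and only if the other one is. The third point implies that the quasi-complete intersection locus is open and closed: on a connected spectrum, the conclusion of Quillen's conjecture holds everywhere as soon as it holds at one point.

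We do not decide whether the defect always vanishes, so the conjecture itself is neither proved nor refuted here.\\

The method comes from the theory of twisting, for which we refer to V.~Dotsenko, S.~Shadrin, and B.~Vallette \cite{DSV18}. For a surjection of local rings with perfect cotangent complex, the derived fibre is the Chevalley--Eilenberg algebra of a finite-dimensional shifted homotopy Lie algebra. We reduce its grading modulo two and we consider the solutions of the Maurer--Cartan equation
\[
\sum_{j\ge 2}\tfrac{1}{j!}\,\ell_j(a,\ldots,a)=0\ .
\]
They form an affine space. The reason is that twisting by a non-zero Maurer--Cartan element makes the residue field acyclic, which cannot happen for a minimal algebra with finite-dimensional homology. This is a form of the mapping theorem of Y.~F\'elix and S.~Halperin \cite{FH82}.

An affine subspace has a Thom class in algebraic de Rham cohomology \cite{Hartshorne75}. We use it to identify the Koszul complex of $\ker\varphi$ with a complex of differential forms with poles. This complex is a local cohomology version of L.~Illusie's derived de Rham complex \cite{Illusie72}, and it is a close relative of the integral forms of J.~Bernstein and D.~Leites \cite{BL77}. It is cofree over the differentials, which gives duality. The position of the Thom class in its Hodge filtration gives the sign of the defect. When the defect vanishes, the leading term of the Thom class produces a vector field on the Maurer--Cartan scheme which is transverse to the underlying variety, unless $\varphi$ is a quasi-complete intersection. No such vector field exists in characteristic zero.

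\subsection*{\sc Layout}
Chapter~\ref{ch:MC} determines the Maurer--Cartan variety. Chapter~\ref{ch:Thom} introduces polar forms and proves the Thom isomorphism. Duality is deduced in Chapter~\ref{ch:Dual} and the defect is studied in Chapter~\ref{ch:Defect}. These four chapters deal with surjections of local rings. Chapter~\ref{ch:Appl} contains the proof of the Main Theorem and its applications.

\subsection*{\sc Conventions}
All rings are commutative and contain $\QQ$, and local rings are noetherian. Gradings are homological and $N[i]_j=N_{j-i}$. The notation $A[X]$ stands for the free graded-commutative extension of $A$ by a graded set $X$. We write $\AQ_i(S/R;N)\coloneqq\HH_i(\LL_{S/R}\otimes^{\mathrm L}_SN)$. A complex is \emph{of height at most $t$} when its homology vanishes in degrees greater than $t$. Our reference for dg algebras is \cite{Avramov98}. We will often use that, over a non-negatively graded dg algebra, a bounded below dg module which is free as a graded module is semi-free.

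\chapter{The Maurer--Cartan variety}\label{ch:MC}

In this chapter, we fix the local setting and we show that the Maurer--Cartan elements of the derived fibre form a coordinate subspace.

\section{Minimal models}

Until the end of Chapter~\ref{ch:Defect}, we fix a local ring $(R,\m,k)$, an ideal $I\subset\m$, and the projection $\varphi\colon R\to S\coloneqq R/I$. We assume that
\[
\AQ_i(S/R;k)=0\quad\text{for}\quad i\gg0\ .
\]
Let $M=(R[X],\partial)\xrightarrow{\sim}S$ be a minimal model of $\varphi$, see \cite[Section~7.2]{Avramov98}. So $X=\bigsqcup_{i\ge1}X_i$, each $X_i$ is finite, and $\partial X\subset\m M+(X)^2$. In characteristic zero, the cotangent complex can be computed with any semi-free dg algebra resolution \cite[Section~9]{Quillen70}. It is therefore represented by a minimal complex of free $S$-modules with basis $X$. Hence $\#X_i=\dim_k\AQ_i(S/R;k)$, the set $X$ is finite, and $\varphi$ is a quasi-complete intersection if and only if $X_{\ge3}=\varnothing$. The subalgebra $K\coloneqq R[X_1]$ is the Koszul complex on a minimal generating set of $I$.

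\begin{definition}[Defect]
Let $g$ be the grade of $I$, that is the least $i$ such that $\Ext^i_R(S,R)\neq0$. We set
\[
c\coloneqq\sum_{i\ge1}(-1)^{i-1}\,\#X_i=-\rk\LL_{S/R}
\qquad\text{and}\qquad
\df(\varphi)\coloneqq c-g\ .
\]
\end{definition}

\section{Maurer--Cartan elements}

\begin{definition}[Maurer--Cartan variety]
Let $B=k[Y]$ be a semi-free dg algebra with $Y=Y_{\ge1}$ finite in each degree. We denote by $B_\pure$ its quotient by the odd variables and their differentials, and by $B_\red$ the quotient of $B_\pure$ by its nilradical. The \emph{Maurer--Cartan variety} of $B$ is $\MC(B)\coloneqq\Spec B_\red$.
\end{definition}

The differential of $B$ amounts to a shifted homotopy Lie algebra structure on the dual of $kY$. The relations of $B_\pure$ are the components of the Maurer--Cartan equation of an even element.

\begin{lemma}\label{lem:NoMC}
If the differential of $B$ is decomposable and if $\HH(B)$ is finite-dimensional, then $B_\red=k$.
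\end{lemma}

\begin{proof}
Suppose not, and let $v\in Y$ be a variable of least degree with non-zero image in $B_\red$. The non-zero algebra $T\coloneqq B_\red[v^{-1}]$, with trivial differential, is a dg $B$-algebra in which the variables of degree less than $|v|$ vanish.

Since the differential of $B$ is decomposable, the field $k$ has a semi-free resolution $B[\overline Y]$ in which $\partial\bar y-y$ belongs to the ideal generated by the variables of $Y$ of degree less than $|y|$. This is the acyclic closure, or the model of the path fibration; see \cite[Sections~6.3 and~7.2]{Avramov98} and \cite[Section~15(c)]{FHT01}. In the twisted algebra $T\otimes_BB[\overline Y]$, the unit $v=\partial\bar v$ is a boundary. Thus $T\otimes_B^{\mathrm L}k\simeq0$.

As $\HH(B)$ is finite-dimensional, the dg module $B$ is a finite iterated extension of shifts of $k$ in the derived category. So $T\simeq T\otimes^{\mathrm L}_BB\simeq0$, which is a contradiction.
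\end{proof}

\begin{remark}
This lemma is also a consequence of the mapping theorem \cite{FH82}. The argument above is in the spirit of the residue fields of A.~Mathew \cite{Mathew17}.
\end{remark}

Let $y_1,\ldots,y_p$ be the odd variables of $X$ of degree at least three, and let $\rho_i\in k[X_{\mathrm{even}}]$ be the reduction of $\partial y_i$ modulo $\m$ and the odd variables. The derived fibre $k[X]=k\otimes_RM$ satisfies
\[
k[X]_\pure=k[X_{\mathrm{even}}]/(\rho_1,\ldots,\rho_p)\ .
\]

\begin{proposition}\label{prop:Affine}
The even variables of $M$ can be chosen so that
\[
\sqrt{(\rho_1,\ldots,\rho_p)}=(e_1,\ldots,e_n)
\]
for a subset $E=\{e_1,\ldots,e_n\}$ of $X_{\mathrm{even}}$.
\end{proposition}

\begin{proof}
Write the completion $\widehat R$ as a quotient of a regular local ring $P$ and let $P[Y]\xrightarrow{\sim}\widehat R$ be a minimal model. Surjective quasi-isomorphisms are surjective on cycles. So, one variable at a time, $\widehat R[X]$ lifts to a semi-free extension $P[Y][X]$ of $P[Y]$, which resolves $\widehat S$. The dg algebras $k[Y]$ and $B\coloneqq k[Y][X]$ have finite-dimensional homology, namely $\Tor^P(k,\widehat R)$ and $\Tor^P(k,\widehat S)$. By Lemma~\ref{lem:NoMC}, the even variables of $Y$ are nilpotent in $B_\pure$. Hence $B_\red=k[X]_\red$.

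Next, $B$ is the tensor product of a minimal algebra and a contractible one. Indeed, choose a basis $U$ of a complement to the kernel of the linear part of the differential. The projection $B\to B'\coloneqq B/(U,\partial U)$ is a quasi-isomorphism onto a semi-free algebra with decomposable differential, so it has a section. The resulting morphism $B'\otimes k[U,\partial U]\to B$ is bijective on indecomposables, hence bijective. Lemma~\ref{lem:NoMC} applies to $B'$, and we get
\[
k[X]_\red=B_\red\cong k[U_{\mathrm{even}}]\ .
\]

Thus the quotient of $k[X_{\mathrm{even}}]$ by $\sqrt{(\rho_1,\ldots,\rho_p)}$ is a graded polynomial ring. Lift its variables, and complete them to a homogeneous system of variables of $k[X_{\mathrm{even}}]$ by elements $e_1,\ldots,e_n$ of the kernel. These elements generate the kernel. Homogeneous lifts of the new variables to $R[X_{\mathrm{even}}]$ generate this algebra freely, by Nakayama's lemma.
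\end{proof}

We fix such a choice from now on. The Maurer--Cartan variety of the derived fibre is then the coordinate subspace $\{e_1=\cdots=e_n=0\}$.

\chapter{The Thom isomorphism}\label{ch:Thom}

In this chapter, we construct a filtered model of the Koszul complex whose graded pieces are governed by the cotangent complex.

\section{Polar forms}

Let $V$ be a subset of $X_2\setminus E$. We will use $V=\varnothing$ in Chapter~\ref{ch:Dual} and $V=X_2\setminus E$ in Chapter~\ref{ch:Defect}. Since $\partial X_2\subset K$, the subalgebra $A\coloneqq K[V]$ is stable under $\partial$. We write $M=A[X']$, where
\[
X'=\{y_1,\ldots,y_p\}\sqcup Z\ ,\qquad Z\coloneqq X_{\mathrm{even}}\setminus V\supset E\ .
\]

The de Rham algebra of $M$ over $A$ is $\Omega\coloneqq M[dX']$, with $|dx|=|x|-1$. It carries the $A$-linear derivation $d$ of degree $-1$ given by $x\mapsto dx\mapsto0$. We extend $\partial$ by $\partial(dx)\coloneqq-d(\partial x)$ and we equip $\Omega$ with the total differential $D\coloneqq\partial+d$. The forms $dz$, for $z\in Z$, are odd of degree at least one. The forms $f_i\coloneqq dy_i$ are even of degree at least two. They need not be cycles, but every derivation extends to the localisations at these elements.

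\begin{definition}[Polar forms]
The dg $\Omega$-module of \emph{polar forms} is
\[
\Gamma\coloneqq\Omega[f_1^{-1},\ldots,f_p^{-1}]\Big/\sum_{i=1}^p\Omega[f_j^{-1}:j\neq i]\ .
\]
It is free over $M$ on the monomials $dz_J/f^\alpha$, where $dz_J$ is the product of the $dz$ over a subset $J\subset Z$ and where $\alpha\in\mathbb Z_{\ge1}^p$. The \emph{weight} of such a monomial is $\#J-\sum_i\alpha_i$. The \emph{Hodge filtration} $\F^h\Gamma$ is the span over $M$ of the monomials of weight at least $h$.
\end{definition}

The derivation $\partial$ preserves the weight and $d$ raises it by one, so the $\F^h\Gamma$ are dg submodules. There is a unique monomial of maximal weight, $\beta\coloneqq dz_Z/(f_1\cdots f_p)$. We denote its weight by $\chi$ and its degree by $s$, and we introduce one more integer:
\[
\chi=\#Z-p\ ,\qquad
s=\sum_{z\in Z}(|z|-1)-\sum_{i=1}^p(|y_i|-1)\ ,\qquad
t\coloneqq p-2n\ .
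\]

\begin{lemma}\label{lem:Height}\leavevmode
\begin{enumerate}
\item The complex $\gr^h\Gamma$ is quasi-isomorphic to $S\otimes_M\gr^h\Gamma$. The latter is a finite complex of finite free $S$-modules, concentrated in degrees at most $s-\chi+h$. Its term of degree $s-\chi+h$ has for basis the monomials obtained from $\beta$ by deleting $\chi-h$ factors $dz$ with $|z|=2$.
\item The complex $\Gamma/\F^{h+1}\Gamma$ is of height at most $s-\chi+h$. In particular, $\Gamma$ is of height at most $s$.
\item Each $\HH_i(\Gamma)$ is a finitely generated $R$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
The dg $M$-module $\gr^h\Gamma$ is semi-free on the finitely many monomials of weight $h$, and $M\to S$ is a quasi-isomorphism. Such a monomial is obtained by dividing $\beta$ by $\chi-h$ elements of $dX'$. Each of them has degree at least one, with equality only for the $dz$ with $|z|=2$. This proves (1). The complex $\Gamma/\F^{h+1}\Gamma$ has an exhaustive filtration with quotients $\gr^j\Gamma$, for $j\le h$, which gives (2). By (2), we have $\HH_i(\Gamma)=\HH_i(\F^h\Gamma)$ for $h\ll0$, and (3) follows from (1).
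\end{proof}

\section{The case of even coefficients}

Let $C$ be a commutative ring, let $W$ be a finite set of even variables containing $E$, and let $r=(r_1,\ldots,r_p)$ be elements of $C[W]$. We consider the free dg $C$-algebra
\[
\Lambda\coloneqq C[W,DW,y_1,\ldots,y_p,Dy_1,\ldots,Dy_p]
\]
with differential $D$. We grade it by the \emph{index}, which is $1$ on the $y_i$, $-1$ on $DW$, and $0$ on $C$, $W$, and the $Dy_i$. The differential lowers the index by one. The elements $\psi_i\coloneqq Dy_i-r_i$ have index zero and they can replace the $Dy_i$ as free generators. We set
\[
\Gamma(C,W,r)\coloneqq\Lambda[\psi_1^{-1},\ldots,\psi_p^{-1}]\Big/\sum_{i=1}^p\Lambda[\psi_j^{-1}:j\neq i]\ .
\]

\begin{lemma}\label{lem:Even}
Suppose that the ideals $(r_1,\ldots,r_p)$ and $(e_1,\ldots,e_n)$ of $C[W]$ have the same radical. Then the homology of $\Gamma(C,W,r)$ is isomorphic to $C$ and it is concentrated in index $t$. This isomorphism is compatible with ring homomorphisms $C\to C'$ and with setting variables of $W\setminus E$ equal to zero.
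\end{lemma}

\begin{proof}
For a dg algebra $B$ and a finite family $b$ of even elements, let $\Cech(b;B)$ be the total complex of
\[
B\to\bigoplus_iB[b_i^{-1}]\to\bigoplus_{i<j}B[b_i^{-1},b_j^{-1}]\to\cdots\ .
\]
Let $\Theta\coloneqq C[W,DW]$ be the ordinary de Rham complex. We claim that the following maps are quasi-isomorphisms:
\[
\Gamma(C,W,r)[-p]\leftarrow\Cech(\psi;\Lambda)\to\Cech(r;\Theta)\leftarrow\Cech(r,E;\Theta)\to\Cech(E;\Theta)\ .
\]
For the first one, this holds because the $\psi_i$ are polynomial variables. The second one kills the $y_i$ and the $Dy_i$. Use the finite filtration by the number of factors in $DW$. On the associated graded, each term of its source is a localisation of the Koszul complex of the regular sequence $(Dy_i)$, and this resolves the corresponding term of the target. For the last two maps, the same filtration reduces the claim to the fact that the \v Cech complex of a module only depends on the radical of the ideal.

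Finally, $\Cech(E;\Theta)$ is a tensor product over $C$ with one factor for each variable. For a variable outside $E$, the factor is equivalent to $C$ by the Poincar\'e lemma. For $e\in E$, it is equivalent to the shift by $-1$ of
\[
C[e^{\pm1}]/C[e]\xrightarrow{\ D\ }\big(C[e^{\pm1}]/C[e]\big)\,De\ ,
\]
whose homology is $C\cdot De/e$. So $\Cech(E;\Theta)\simeq C[-2n]$. Every step is natural in the required sense.
\end{proof}

Let us explain how these complexes arise from $\Gamma$. Let $A\to C$ be a morphism to a dg algebra concentrated in even degrees. In $C\otimes_A\Omega$, we can replace the generators $dx$ by the $Dx=dx+\partial x$. Let $r_i\in C[Z]$ be the reduction of $\partial y_i$ modulo $y_1,\ldots,y_p$. For reasons of parity, we have
\begin{equation}\label{eq:Change}
dz\in Dz+(y_1,\ldots,y_p)\ ,\qquad f_i\in\psi_i+(y_1,\ldots,y_p)^2\ .
\end{equation}
The difference $f_i-\psi_i$ is nilpotent, so inverting $f_i$ or $\psi_i$ gives the same result. Therefore
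\begin{equation}\label{eq:BaseChange}
C\otimes_A\Gamma=\Gamma(C,Z,r)\ .
\end{equation}

\section{The Thom class}

We apply \eqref{eq:BaseChange} to $C=k\otimes_KA=k[V]$. Here $r_i=\rho_i$, so the hypothesis of Lemma~\ref{lem:Even} is given by Proposition~\ref{prop:Affine}. Thus the homology of $k\otimes_K\Gamma$ is a free $k[V]$-module on one class $\bar\theta$. The homological degree of this class is equal to $t$, like its index, since each $De/e$ has degree $-1$.

\begin{theorem}[Thom isomorphism]\label{thm:Thom}
The class $\bar\theta$ lifts to a cycle $\theta\in\Gamma_t$, and the map
\[
A[t]\to\Gamma\ ,\qquad a\mapsto a\theta\ ,
\]
is a quasi-isomorphism of dg $A$-modules.
\end{theorem}

\begin{proof}
Each $\F^h\Gamma$ is bounded below and free as a graded $K$-module. So $\Gamma$ is an increasing union of semi-free dg $K$-modules, and the functor $-\otimes_K\Gamma$ preserves quasi-isomorphisms.

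We first show that $\HH(\Gamma)$ is bounded below. Let $K^{\m}$ be the Koszul complex on a generating set of $\m$. The dg $K$-module $K^{\m}\otimes_RK$ has homology of finite length, so it is a finite iterated extension of shifts of $k$. Since $\HH(k\otimes_K\Gamma)$ is bounded below, so is $\HH(K^{\m}\otimes_R\Gamma)$. By Lemma~\ref{lem:Height}(3) and Nakayama's lemma, $\HH_i(\Gamma)\neq0$ implies $\HH_i(K^{\m}\otimes_R\Gamma)\neq0$. This proves the claim.

If a dg $K$-module $N$ has finitely generated homology modules, the lowest non-zero one being $\HH_i(N)$, then the lowest non-zero homology of $k\otimes^{\mathrm L}_KN$ is $k\otimes_R\HH_i(N)$, in degree $i$. For $N=\Gamma$, this forces $i=t$ and provides the lift $\theta$. The map $A[t]\to\Gamma$ becomes a quasi-isomorphism after applying $k\otimes_K-$. The same observation shows that its cone is acyclic.
\end{proof}

\chapter{Duality}\label{ch:Dual}

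The module of polar forms is the graded dual of the de Rham algebra over $M$. In this chapter, we use this fact to compute the maps from $S$ to $\Gamma$, by an argument modelled on the Spencer resolution. The Thom isomorphism turns the result into a duality theorem for $\varphi$.

\begin{proposition}\label{prop:Spencer}
The complex $\Hom_A(M,\Gamma)$ is quasi-isomorphic to $S[s]$.
\end{proposition}

\begin{proof}
For $x\in X'$, set $u_x\coloneqq x\otimes1-1\otimes x$, and let $U$ be the set of these elements. They have degree at least two. We have $M\otimes_AM=M[U]$ and $\Omega\otimes_AM=\Omega[U]$. The ideal $\mathfrak u\coloneqq(U)$ of $M[U]$ is the kernel of the multiplication, and
\begin{equation}\label{eq:Du}
Du_x\in dx+\mathfrak u\ .
\end{equation}
An element $\lambda$ of
\[
\mathcal H\coloneqq\Hom_A(M,\Gamma)=\Hom_\Omega(\Omega[U],\Gamma)
\]
is given by its values on the monomials in $U$. Let $\Phi^h\subset\mathcal H$ be made up of the $\lambda$ which send the monomials of length $i$ into $\F^{h+i}\Gamma$, for every $i\geq0$. It is a subcomplex by \eqref{eq:Du}. We have
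\[
\Phi^\chi=\F^\chi\Gamma=M\beta\simeq S[s]\ .
\]

We first prove that $\Phi^h/\Phi^{h+1}$ is acyclic for $h<\chi$. It is the total complex of a finite sequence of complexes
\[
0\to\mathcal H_0\to\mathcal H_1\to\cdots\to\mathcal H_{\chi-h}\to0\ ,\qquad
\mathcal H_i\coloneqq\Hom_M\big(\mathfrak u^i/\mathfrak u^{i+1},\gr^{h+i}\Gamma\big)\ ,
\]
whose maps are induced by the derivation $u_x\mapsto dx$. The pairing which sends $\omega\in\Omega$ and $\gamma\in\Gamma$ to the coefficient of $\beta$ in $\omega\gamma$ identifies $\gr^{\chi-j}\Gamma$ with the $M$-dual of the forms of weight $j$, compatibly with multiplication by $dX'$. So the sequence above is the $M$-dual of the part of polynomial degree $\chi-h$ in $U\sqcup dX'$ of the Koszul complex
\[
\big(M[U,dX'],\ u_x\mapsto dx\big)\ .
\]
This part is contractible, since $\chi-h$ is positive and hence invertible. It follows that $\Phi^\chi\to\Phi^h$ is a quasi-isomorphism for every $h\le\chi$.

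It remains to see that the height of $\mathcal H/\Phi^h$ tends to $-\infty$ with $h$. We use that $\Hom(N,N')$ is of height at most $a-b$ when $N'$ is of height at most $a$ and $N$ is semi-free on generators of degree at least $b$. Consider the inclusions
\[
\Phi^h\subset\Hom_A(M,\F^h\Gamma)\subset\mathcal H\ .
\]
The cokernel of the second one is $\Hom_A(M,\Gamma/\F^h\Gamma)$, which is of height at most $s-\chi+h-1$ by Lemma~\ref{lem:Height}. The Hodge filtration of the target induces a finite filtration on the cokernel of the first one, with quotients
\[
\Hom_M\big(\mathfrak u^{j-h+1},\gr^j\Gamma\big)\ ,\qquad h\le j\le\chi\ .
\]
Such a quotient is of height at most $(s-\chi+j)-2(j-h+1)\le s-\chi+h-2$. This concludes the proof.
\end{proof}

\begin{theorem}[Duality]\label{thm:Duality}
We have $\RHom_R(S,R)\simeq S[-g]$ and $g=\depth R-\depth S$. Moreover, for any choice of $V$,
\begin{equation}\label{eq:Defect}
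\df(\varphi)=s-t-\chi\ ,
\end{equation}
and this integer is even.
\end{theorem}

\begin{proof}
Take $V=\varnothing$, so that $A=K$, and let $a\coloneqq\#X_1$. The Koszul complex is self-dual: $\Hom_R(K,R)\cong K[-a]$ as dg $K$-modules. Theorem~\ref{thm:Thom} and Proposition~\ref{prop:Spencer} give
\begin{align*}
\Hom_R(M,R)&\cong\Hom_K(M,K)[-a]\\
&\simeq\Hom_K(M,\Gamma)[-t-a]\simeq S[s-t-a]\ .
\end{align*}
So $\Ext_R(S,R)$ is isomorphic to $S$ and concentrated in one degree, which is necessarily $g=a+t-s$. The adjunction
\begin{equation}\label{eq:Bass}
\RHom_R(k,R)\simeq\RHom_S\big(k,\RHom_R(S,R)\big)\simeq\RHom_S(k,S)[-g]
\end{equation}
yields $\depth R=\depth S+g$.

Since $c=a-\chi$, we get \eqref{eq:Defect} for $V=\varnothing$. Adding a variable to $V$ lowers both $s$ and $\chi$ by one and does not change $t$, so the formula holds for any $V$. Finally, $s-t-\chi=s-\#Z+2n$, and $s$ has the parity of $\#Z$.
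\end{proof}

\begin{example}\label{ex:qci}
Suppose that $X_{\ge3}=\varnothing$. Then $p=n=0$. With $V=X_2$, we have $s=t=\chi=0$, so the defect vanishes. We recover the duality and the grade formula for quasi-complete intersections \cite[Sections~1 and~2]{AHS13}.
\end{example}

\chapter{The defect}\label{ch:Defect}

In this chapter, we locate the Thom class in the Hodge filtration. This gives the sign of the defect and characterises its vanishing. We take $V=X_2\setminus E$, so the variables of degree two of $X'$ form the set $E_2\coloneqq E\cap X_2$.

\section{The Hodge level of the Thom class}

\begin{proposition}\label{prop:Level}
Every element of $R$ which annihilates the class of $\theta$ in $\HH_t(\Gamma/\F^1\Gamma)$ belongs to $I$.
\end{proposition}

\begin{proof}
Let $N\ge1$ and $C\coloneqq R/(I+\m^N)$. We apply \eqref{eq:BaseChange} to the morphism $A\to\HH_0(A)=S\to C$, and then we set $z=Dz=0$ for $z\in Z\setminus E$. This defines an $R$-linear chain map
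\[
\pi\colon\Gamma\to\Gamma(C,E,r)\ ,
\]
where $r_i\in C[E]$ reduces modulo $\m$ to the restriction of $\rho_i$ to the variables $E$. Since $\m$ is nilpotent in $C$, the ideals $(r_1,\ldots,r_p)$ and $(e_1,\ldots,e_n)$ have the same radical. By Lemma~\ref{lem:Even}, the homology of the target is $C$, in index $t$. By the naturality stated there, the class of $\pi(\theta)$ reduces modulo $\m$ to the image of $\bar\theta$, which is a generator. So $\pi(\theta)$ generates this homology.

We claim that $\pi(\F^1\Gamma)$ only has components of index greater than $t$. A monomial $dz_J/f^\alpha$ of positive weight satisfies $\#J\ge p+1$, because every $\alpha_i$ is at least one. By \eqref{eq:Change}, each $dz$ is sent into the ideal generated by the $y_i$ and the $De_j$. So an element of $\pi(\F^1\Gamma)$ is a sum of terms having at least $p+1$ factors among the $y_i$ and the $De_j$. At most $n$ of these factors are of the second kind. The index of such a term is therefore at least $p+1-2n=t+1$.

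Suppose now that $b\theta\in\F^1\Gamma+D\Gamma$, with $b\in R$. Then the component of index $t$ of $b\,\pi(\theta)$ is a boundary, so $b$ vanishes in $C$. This holds for every $N$, and Krull's intersection theorem gives $b\in I$.
\end{proof}

\begin{corollary}\label{cor:Sign}
The defect is non-negative.
\end{corollary}

\begin{proof}
The complex $\Gamma/\F^1\Gamma$ has non-zero homology in degree $t$, and it is of height at most $s-\chi$ by Lemma~\ref{lem:Height}. We conclude with \eqref{eq:Defect}.
\end{proof}

\section{The case of equality}

For $y\in X_3$, we write
\[
\partial y\in\sum_{e\in E_2}c_{ye}\,e+A\ ,\qquad c_{ye}\in R\ .
\]
The next lemma uses the extension of derivations along an acyclic algebra, an argument due to T.~Gulliksen \cite[Chapter~1]{GL69}.

\begin{lemma}\label{lem:Derivation}
Let $(v_e)_{e\in E_2}$ be elements of $R$ such that $\sum_ec_{ye}v_e\in I$ for every $y\in X_3$. Then every $v_e$ belongs to $\m$.
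\end{lemma}

\begin{proof}
We construct an $A$-linear derivation $\delta$ of $M$, of degree $-2$, which commutes with $\partial$. We set $\delta(e)\coloneqq v_e$ for $e\in E_2$. For $y\in X_3$, the element $\delta(\partial y)=\sum_ec_{ye}v_e$ lies in $I=\partial(M_1)$, and we choose $\delta(y)$ such that $\partial\delta(y)=\delta(\partial y)$. For $x\in X_i$ with $i\ge4$, the element $\delta(\partial x)$ is defined by induction and is a cycle of degree $i-3\ge1$. It is a boundary since $M$ resolves $S$, and we choose $\delta(x)$ in the same way.

The derivation $\delta$ is even and commutes with $\partial$, so it induces a derivation of $k[X]_\pure$. Let $e\in E_2$. It is nilpotent in this ring by Proposition~\ref{prop:Affine}, say $e^N=0$. Applying $\delta^N$, we get $N!\,v_e^N=0$ in $k$.
\end{proof}

\begin{theorem}\label{thm:Equality}
The defect vanishes if and only if $\AQ_i(S/R;k)=0$ for all $i\ge3$.
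\end{theorem}

\begin{proof}
One implication is Example~\ref{ex:qci}. Suppose that $\df(\varphi)=0$.

We first reduce to the case $\depth S=0$. If $\depth S>0$, then $\depth R>0$ by Theorem~\ref{thm:Duality}, so some $b\in\m$ is regular on both $R$ and $S$. The algebra $M/bM$ is a minimal model of $R/bR\to S/bS$ with the same variables. The difference of the depths is unchanged, hence so is the defect. We repeat this until $\depth S=0$.

By \eqref{eq:Defect}, we have $\chi=s-t$. This integer is non-negative, since $\HH_t(\Gamma)\neq0$ and $\Gamma$ is of height at most $s$. If $\chi=0$, then $A\simeq\Gamma[-t]$ is of height at most zero. So $A$ is a semi-free resolution of $S$ with variables of degrees one and two, and we are done.

Let us show that $\chi>0$ is impossible. By Lemma~\ref{lem:Height}, the complex $\Gamma/\F^0\Gamma$ is of height at most $t-1$, so
\[
\HH_t(\Gamma/\F^1\Gamma)=\HH_t(S\otimes_M\gr^0\Gamma)\ .
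\]
By the same lemma, $t$ is the top degree of $S\otimes_M\gr^0\Gamma$. The class of $\theta$ is thus identified with a cycle
\[
\theta_0=\sum_{J\subset E_2,\ \#J=\chi}\sigma_J\,\beta_J\ ,\qquad\sigma_J\in S\ ,
\]
where $\beta_J$ is obtained from $\beta$ by deleting the factors $de$, for $e\in J$. By Proposition~\ref{prop:Level}, the non-zero socle of $S$ does not annihilate $\theta_0$. So one of the coefficients $\sigma_J$ is a unit. Pick an element $e_0$ in this set $J$.

The forms $de$, for $e\in E_2$, are cycles for $\partial$, because $\partial e\in A$. Multiplying $\theta_0$ by the forms $de$, for $e\in J\setminus\{e_0\}$, we get a cycle
\[
\theta_1=\sum_{e\in E_2}v_e\,\beta_e\ \in\ S\otimes_M\gr^{\chi-1}\Gamma
\]
in which $v_{e_0}=\pm\sigma_J$ is a unit. Here the sign of $\beta_e$ is fixed by $de\cdot\beta_e=\beta$.

We compute $\partial\theta_1$. In $S\otimes_M\Omega$, the element $\partial(dx)$ is an $S$-linear combination of the $dx'$ with $|x'|=|x|-1$. There are three kinds of terms.
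\begin{itemize}
\item Differentiating a factor $dz$ produces a factor $f_i$, which cancels a simple pole and gives zero in $\Gamma$.
\item Differentiating $1/dy$, for $|y|\ge5$, produces a factor $dz$ with $|z|\ge4$. It is already present in $\beta_e$, so we get zero.
\item Differentiating $1/dy$, for $y\in X_3$, produces $\sum_ec_{ye}\,de/(dy)^2$.
\end{itemize}
Therefore
\[
0=\partial\theta_1=\sum_{y\in X_3}\Big(\sum_{e\in E_2}c_{ye}v_e\Big)\frac{\beta}{dy}\ .
\]
The monomials $\beta/dy$ are linearly independent over $S$. So any lifts of the $v_e$ to $R$ satisfy the hypothesis of Lemma~\ref{lem:Derivation}, while $v_{e_0}$ is a unit. This is the desired contradiction.
\end{proof}

\chapter{Applications}\label{ch:Appl}

In this chapter, we pass from surjections of local rings to general homomorphisms.

\section{Homomorphisms essentially of finite type}

Let $\varphi\colon R\to S$ be a homomorphism of noetherian rings, essentially of finite type. Factor it as $R\to P\twoheadrightarrow S$, where $P$ is a localisation of a polynomial ring in $m$ variables over $R$. Recall that the relative dualising complex is $\varphi^!R\simeq\RHom_P(S,P)[m]$.

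\begin{proof}[Proof of the Main Theorem]
We have a distinguished triangle
\[
S^m\to\LL_{S/R}\to\LL_{S/P}\ .
\]
So $\LL_{S/P}$ is perfect, and it has projective dimension at most two at the same primes as $\LL_{S/R}$. Let $\q$ be a prime of $S$ and let $\mathfrak p$ be its preimage in $P$. Denote by $c(\q)$ and $g(\q)$ the invariants of the surjection $P_{\mathfrak p}\to S_\q$. The triangle and Theorem~\ref{thm:Duality} give
\[
\rk(\LL_{S/R})_\q=m-c(\q)\qquad\text{and}\qquad(\varphi^!R)_\q\simeq S_\q[m-g(\q)]\ .
\]
The rank of a perfect complex is locally constant. The finitely generated $S$-module $\Ext_P^{g(\q)}(S,P)$ is free of rank one at $\q$, hence on a neighbourhood of $\q$. By Theorem~\ref{thm:Duality}, applied at the other primes of this neighbourhood, all the other $\Ext$ modules vanish there. This proves (1), with $\df(\varphi)(\q)=c(\q)-g(\q)$. Point (2) follows from Theorem~\ref{thm:Duality} and Corollary~\ref{cor:Sign}, and point (3) is Theorem~\ref{thm:Equality}.
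\end{proof}

\begin{corollary}\label{cor:OnePoint}
Under the hypotheses of the Main Theorem, the set of primes at which $\varphi$ is a quasi-complete intersection is open and closed in $\Spec S$.
\end{corollary}

\begin{proof}
It is the zero locus of the defect.
\end{proof}

Every known case of Quillen's conjecture thus spreads from one point to a connected component. For instance, when $\Spec S$ is connected, it is enough that $S_\q$ have finite flat dimension over $R$ for a single prime $\q$, by \cite{AH87}. The good point may also lie in a deformation of the given homomorphism.

\begin{corollary}
Let $R\to S$ be a surjection of local rings with residue field $k$. Let $\mathbf b$ be a sequence in the maximal ideal of $R$ which is regular on $R$ and on $S$, and set $R'\coloneqq R/\mathbf bR$ and $S'\coloneqq S/\mathbf bS$. Suppose that $\AQ_i(S'/R';k)=0$ for $i\gg0$ and that $R\to S$ is a quasi-complete intersection at some prime of $S$. Then $R'\to S'$ is a quasi-complete intersection.
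\end{corollary}

\begin{proof}
A minimal model of $R\to S$ reduces to a minimal model of $R'\to S'$. So $\LL_{S/R}$ is perfect. Since $\Spec S$ is connected, Corollary~\ref{cor:OnePoint} shows that these models have no variable of degree at least three.
\end{proof}

\section{Arbitrary local homomorphisms}

Recall that the \emph{Bass numbers} of a local ring $R$ with residue field $k$ are $\mu^i_R\coloneqq\dim_k\Ext^i_R(k,R)$.

\begin{theorem}
Let $R\to S$ be a local homomorphism of noetherian local $\QQ$-algebras and let $l$ be the residue field of $S$. If $\AQ_i(S/R;l)=0$ for $i\gg0$, then
\[
\mu_R^{i+\depth R}=\mu_S^{i+\depth S}\qquad\text{for all }i\ .
\]
In particular, $R$ is Gorenstein if and only if $S$ is Gorenstein. If $R$ is Cohen--Macaulay, then $S$ is Cohen--Macaulay of the same type.
\end{theorem}

\begin{proof}
By \cite[(1.1)]{AFH94}, the composite $R\to\widehat S$ factors as $R\to R'\twoheadrightarrow\widehat S$, where $R'$ is a complete local ring, flat over $R$ with regular closed fibre. We have $\AQ_i(S/R;l)\cong\AQ_i(\widehat S/R';l)$ for $i\ge2$, see \cite[Section~1]{Avramov99}. So Theorem~\ref{thm:Duality} applies to $R'\to\widehat S$. By \eqref{eq:Bass}, the Bass numbers of $R'$ and of $\widehat S$ agree up to a shift. Completion preserves Bass numbers, and a flat local extension with regular closed fibre shifts them. The first non-zero Bass number sits at the depth, which gives the formula.

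A local ring is Gorenstein exactly when almost all its Bass numbers vanish. If $R$ is Cohen--Macaulay, then so is $R'$, and
\[
\dim S\le\dim R'-g=\depth R'-g=\depth S\ ,
\]
where $g$ is the grade of the kernel of $R'\to\widehat S$. The type is the first non-zero Bass number.
\end{proof}

\begin{remark}
Theorem~\ref{thm:Duality} says that the surjection $R'\to\widehat S$ is \emph{quasi-Gorenstein} in the sense of L.~Avramov and H.-B.~Foxby \cite{AF97}, see \cite[Section~2]{AHS13}. In particular, $\widehat S$ has finite Gorenstein dimension over $R'$, although its projective dimension may be infinite.
\end{remark}

\begin{remark}
The defect has a classical meaning for a surjection $R\to S$ of finitely generated connected graded algebras over a field, with perfect cotangent complex. The variables of the minimal model can then be chosen homogeneous, of positive internal degrees $w(x)$. As in \cite[Section~4]{AHS13}, the Hilbert series satisfy
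\[
H_S(T)=H_R(T)\prod_{x\in X_{\mathrm{odd}}}\big(1-T^{w(x)}\big)\prod_{x\in X_{\mathrm{even}}}\big(1-T^{w(x)}\big)^{-1}\ .
\]
Comparing the poles at $T=1$ gives $c=\dim R-\dim S$. By Theorem~\ref{thm:Duality},
\[
\df(\varphi)=(\dim R-\depth R)-(\dim S-\depth S)\ .
\]
We have no such formula without a grading. Caution is needed there: the grade conjecture of C.~Peskine and L.~Szpiro, which holds for graded modules, was recently disproved in general by L.~Ma \cite{Ma26}.
\end{remark}

\end{document}
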